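# The microscopic structure of the threshold states in the spherical p-spin model.

Claude

*Autonomous unpublished manuscript*

**Abstract.**

We study the neighbourhood of a threshold state of the spherical $p$-spin model on the scale where the number of nearby stationary points is finite and the constrained complexity gives no information. For every $p\ge3$ we prove that the energy landscape, seen from a uniformly chosen local minimum, converges to a random cubic function of infinitely many variables. Its law depends on $p$ only through two scale factors. This gives the joint limit law of the number, overlaps, energies and indices of the neighbours. The overlap gap is of order $1/N$, and all the neighbours on this scale are saddles. The energy barrier that protects the state is also of order $1/N$, and we find its limit law.

## 1. Introduction.

The spherical $p$-spin model has exponentially many local minima, and almost all of them have the threshold energy density $E_{th}$. To describe their arrangement, Cavagna, Giardina and Parisi [1] fixed one state and computed, in the annealed approximation, the exponential rate $\Sigma_c(q)$ of the number of stationary points at overlap $q$ with it. Below the threshold they found a gap around the reference state. At the threshold the gap closes, and at zero temperature $\Sigma_c$ vanishes as $(1-q)^5$. They concluded that threshold states coalesce, with barriers of order $N^\alpha$ for some $\alpha<1$.

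Much has been learnt since. The mean number of stationary points was computed rigorously in [2]. The number concentrates around its mean below the threshold [3], and at higher energies for $p\ge32$ [4]. Replica computations gave the quenched $\Sigma_c$ and the stability of the neighbours [5], as well as the three-point complexity [6]. Rare saddles were counted in [7]. Kent-Dobias [8] treated mixed models and found that, among typical marginal minima, only those at the threshold have arbitrarily close marginal neighbours.

These descriptions of the neighbourhood of a state are all at exponential order in $N$. At the threshold they say that the gap and the barrier per spin tend to zero, but they cannot say how fast. They also cannot say what the first neighbours are. The estimate usually quoted, due to Kurchan and Laloux [9], is heuristic and places the separating saddles about $N^{1/3}$ above the threshold level.

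Here we answer these questions by finding the limit law of the constrained count itself, rather than its exponential rate. The average is quenched: we draw the couplings, and then one local minimum of that sample. We find that the gap $1-q$ is of order $1/N$ and that $\alpha=-1$. On this scale the reference state is the only minimum.

The mechanism has two parts. First, the Hessian has a hard edge, with eigenvalues of order $1/N$. This order was estimated for Gaussian landscapes by Yamada and Vilenkin [10], and we obtain the full limit law. Second, the relaxation of the stiff modes cancels the quartic term of the energy exactly, which leaves a cubic function of the soft modes. At exponential order the same cancellation is visible in the expansion of [8]. A cubic expansion along a single soft mode was used for the Sherrington-Kirkpatrick model in [11]. In our case infinitely many modes contribute.

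We work with the energy landscape, that is at zero temperature. The equations whose solutions are counted in [1] are its stationarity equations. We make no claim about free energy barriers at positive temperature.

Section 2 defines the model and states the result. Section 3 determines the soft part of the Hessian, and Section 4 derives the cubic landscape. Section 5 deduces the neighbours and the barrier. Section 6 lists what remains open. Appendix A shows that quenched and annealed sampling of a minimum are equivalent.

## 2. The constrained count.

Fix $p\ge3$ and let
$$
H(s)=\frac{N^{-(p-1)/2}}{\sqrt2}\sum_{i_1,\dots,i_p=1}^N J_{i_1\dots i_p}s_{i_1}\cdots s_{i_p},\qquad |s|^2=N, \tag{2.1}
$$
with independent standard Gaussian couplings. The covariance is $Nq^p/2$, where $q=s\cdot s'/N$, and $E_{th}=-\sqrt{2(p-1)/p}$. This is the normalization of [1]. We keep repeated indices, so that the law of $H$ is exactly rotation invariant.

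Almost surely all stationary points are non-degenerate. Let $\mathcal M$ be the set of local minima. The *barrier* of $s\in\mathcal M$ is
$$
B(s)=\inf_\gamma\ \max_{s'\in\gamma}H(s')-H(s),
$$
where $\gamma$ runs over the paths on the sphere from $s$ to another local minimum.

To describe the limit, let $U_k$ be the real symmetric $k\times k$ Wishart matrix with density proportional to $\det U\,e^{-\operatorname{tr}U}$ on $U>0$. As $k\to\infty$, the ordered eigenvalues of $(kU_k)^{-1}$ converge in law to a sequence $\eta_1\ge\eta_2\ge\dots>0$. The $1/\eta_j$ form a $\beta=1$ hard edge, or Bessel, process [12]. Section 3 shows in passing that $\sum_j\eta_j<\infty$.

Take standard Gaussians $g_{ijk}$, independent of each other and of $\eta$. For $u\in\ell^2$ set
$$
\mathcal T(u)=\sum_{i,j,k}g_{ijk}\sqrt{\eta_i\eta_j\eta_k}\;u_iu_ju_k,\qquad
\mathcal V(u)=\tfrac12|u|^2+\mathcal T(u),\qquad
\mathcal D(u)=\sum_j\eta_ju_j^2. \tag{2.2}
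$$
The coefficients of $\mathcal T$ are almost surely square summable, so $\|\mathcal T\|=\max_{|u|=1}|\mathcal T(u)|$ is finite and positive. None of these objects depends on $p$. The two scale factors are
$$
d_p=\frac{3p^2}{(p-2)^3},\qquad e_p=\frac{6p^3}{(p-2)^4}\sqrt{\frac{p(p-1)}2}.
$$

**Theorem.** *Draw the couplings, and then draw $s$ uniformly from $\mathcal M$. As $N\to\infty$, $H(s)/N\to E_{th}$ in probability, and the following limits hold jointly in law.*

*(a) The eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of the Hessian of $H$ on the sphere at $s$ satisfy $N\lambda_j\to e_p/(2d_p\eta_j)$ for each $j$.*

*(b) Let $\phi$ be bounded and continuous, and vanish when its first argument is large. Then*
$$
\sum_{\substack{s'\ne s\\ \nabla H(s')=0}}\phi\Big(N(1-q),\,N\big(H(s')-H(s)\big),\,\operatorname{ind}s'\Big)
\ \longrightarrow
\sum_{\substack{u\ne0\\ \nabla\mathcal V(u)=0}}\phi\Big(d_p\mathcal D(u),\,\frac{e_p|u|^2}6,\,\operatorname{ind}u\Big), \tag{2.3}
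$$
*where* ind *is the number of negative Hessian eigenvalues. Almost surely $\mathcal V$ has non-zero stationary points. All of them have index at least one, and only finitely many lie in each set $\{\mathcal D\le t\}$.*

*(c) The barrier satisfies*
$$
N\,B(s)\ \longrightarrow\ \frac{e_p}{54\,\|\mathcal T\|^2}. \tag{2.4}
$$
*The limit is the same if the paths are required to end at a minimum lower than $s$.*

For $p=3$ the right side of (2.4) is $3\sqrt3/\|\mathcal T\|^2$. Since almost all minima are at the threshold, one may equally draw $s$ among the minima whose energy density is within a fixed $\epsilon$ of $E_{th}$. Part (b) has the following immediate consequence.

**Corollary.** *For the stationary point nearest to $s$, the quantity $N(1-q)$ converges in law to a finite positive random variable. With probability tending to one this point is a saddle and lies higher than $s$. For the nearest other local minimum, $N(1-q)\to\infty$ in probability.*

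We now set up the computation. Put
$$
n=N-1,\qquad \kappa=\frac p{p-1},\qquad c=\frac2\kappa-1=\frac{p-2}p,\qquad a=\sqrt{\frac{p-2}6}.
$$
The letter $C$ denotes constants independent of $n$, and a scalar added to a matrix is a multiple of the identity.

Let $f(\sigma)=H(\sqrt N\sigma)/\sqrt{Np(p-1)/2}$, a homogeneous polynomial on $\mathbb R^N$. For a unit vector $\sigma$ and $x\in\sigma^\perp\simeq\mathbb R^n$,
$$
f(\sigma+x)=-\frac mp+h\cdot x+\frac12\,x\cdot Gx+\sum_{k=3}^pf_k(x). \tag{2.5}
$$
The terms are independent and Gaussian, and the one of degree $k$ has covariance $\binom pk(x\cdot x')^k/(p(p-1))$. Thus $m\sim N(0,\kappa)$, the matrix $G$ is a GOE matrix with density proportional to $e^{-\operatorname{tr}G^2/4}$, and $f_3(x)=a\sum g_{ijk}x_ix_jx_k$.

The point $\sigma$ is stationary when $h=0$. The Hessian of $f$ on the unit sphere is then $A=G+m$. The threshold corresponds to $m\sim2\sqrt n$.

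Let $\mathbb P^\circ$ be the annealed law of a sample with a marked minimum:
$$
\mathbb E^\circ F=\frac{\mathbb E\sum_{s\in\mathcal M}F(H,s)}{\mathbb E|\mathcal M|}.
$$
By the Kac-Rice formula [2, 13], under $\mathbb P^\circ$ we have $h=0$, and the $f_k$ with $k\ge3$ keep their law and their independence. The pair $(A,m)$ has density proportional to
$$
\varphi(A)\exp\Big(-\tfrac14\operatorname{tr}(A-m)^2-\frac{m^2}{2\kappa}\Big),\qquad \varphi(A)=\det A\;\mathbf 1\{A>0\}. \tag{2.6}
$$

**Proposition 1.** *The total variation distance between $\mathbb P^\circ$ and the quenched law of the Theorem tends to zero.*

This is proved in Appendix A. In Sections 3–5 we work under $\mathbb P^\circ$.

## 3. The spectrum of the soft modes.

**Lemma 2.** *We have $m/\sqrt n\to2$ in $L^2$. Moreover*
$$
\mathbb E^\circ\big[\tfrac12\operatorname{tr}G-m/\kappa\,\big|\,A\big]=0,\qquad \mathbb E^\circ\operatorname{tr}A^{-1}=\mathbb E^\circ m/\kappa. \tag{3.1}
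$$

*Proof.* The two identities follow by integrating (2.6) by parts in $m$, at fixed $A$ and at fixed $G$ respectively.

As observed in [2], $x_0=-m$ and the eigenvalues of $G$ together have the law of the ordered spectrum of a GOE matrix of size $n+1$, reweighted by $e^{-\theta x_0^2}$. Here $x_0$ is the smallest eigenvalue and $\theta=(p-2)/4p>0$. For large $n$ the mean of the weight is at least $\frac12e^{-\theta(2+\epsilon)^2n}$. Hence the values $m>(2+2\epsilon)\sqrt n$ contribute an exponentially small amount to $\mathbb E^\circ m^2$. So do the values $m<(2-\epsilon)\sqrt n$, because their GOE probability is at most $e^{-n^2/C}$ [14]. ∎

This proves the first assertion of the Theorem. Let $y_1\ge\dots\ge y_n$ be the eigenvalues of $(\sqrt nA)^{-1}$, and let $S=\sum_jy_j$. We will often use
$$
y_j\le S/j,\qquad \sum_{j>K}y_j^2\le S^2/K. \tag{3.2}
$$

**Proposition 3.** *Jointly in law, $y_j\to c\eta_j$ for every $j$, and $S\to1+c\sum_j\eta_j<\infty$.*

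The term $1$ is the contribution of the stiff modes, and its exact value is essential in Section 4. We prove the proposition by identifying the finite corners of $A^{-1}$ and reading the spectrum from them. The second step follows the idea of the ergodic decomposition of invariant matrix measures [15, 16].

*Proof.* Let $\Xi$ be an independent $n\times k$ standard Gaussian matrix, with $k$ fixed. Put
$$
Y=n^{-1/2}\,\Xi^TA^{-1}\Xi,\qquad X=Y-1.
$$

• *An exact identity.* For a symmetric $k\times k$ matrix $D$, consider the vector field
$$
\dot A=\Xi D\Xi^T,\qquad \dot\Xi=-\tfrac12G\Xi D,\qquad \dot m=0.
$$
Its divergence is $-\frac12\operatorname{tr}G\operatorname{tr}D$. Along it, the variations of $-\frac14\operatorname{tr}G^2$ and $-\frac12\operatorname{tr}\Xi^T\Xi$ cancel. The logarithm of the joint density therefore changes only through $\det A$, at rate $\sqrt n\operatorname{tr}DY$.

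Writing $\{M,D\}=MD+DM$ and using $A^{-1}G=1-mA^{-1}$, we get
$$
\frac{\dot Y}{\sqrt n}=-YDY+\frac m{2\sqrt n}\{Y,D\}-\frac1{2n}\{\Xi^T\Xi,D\}. \tag{3.3}
$$
Take $\phi\in C^1$ with compact support and integrate by parts. There is no boundary term, since the density vanishes where $\det A=0$. The first identity in (3.1) lets us replace $\frac12\operatorname{tr}G$ by $m/\kappa$, so
$$
\mathbb E^\circ\Big[d\phi(X)\Big[\frac{\dot Y}{\sqrt n}\Big]+\phi(X)\Big(\operatorname{tr}DY-\frac m{\kappa\sqrt n}\operatorname{tr}D\Big)\Big]=0.
$$
On the support of $\phi$, the right side of (3.3) differs from $-XDX$ by a term that tends to zero in $L^1$. Every limit law of $X$ therefore satisfies
$$
\mathbb E\Big[-d\phi(X)[XDX]+\phi(X)\big(\operatorname{tr}DX-c\operatorname{tr}D\big)\Big]=0. \tag{3.4}
$$

• *The form of the limits.* By Lemma 2, $S$ has bounded mean. So every subsequence has a further subsequence along which $((y_j)_j,S)$ converges in law to some $((\bar y_j)_j,\bar S)$, with $\sum_j\bar y_j\le\bar S<\infty$.

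In the eigenbasis of $A$ we have $Y=\sum_jy_j\xi_j\xi_j^T$, with independent standard Gaussian vectors $\xi_j\in\mathbb R^k$. By (3.2), the terms with $j>K$ differ from their conditional mean by $O(S/\sqrt K)$ in conditional $L^2$. Hence $X$ converges in law to
$$
X_k=\gamma+\sum_j\bar y_j\,\xi_j\xi_j^T,\qquad \gamma=\bar S-1-\sum_j\bar y_j. \tag{3.5}
$$

• *The solution of (3.4).* For $k=1$, the law $\mu$ of $X_1$ solves $(x^2\mu)'+(x-c)\mu=0$ in the sense of distributions. On each half-line, $\mu$ is then a multiple of $|x|^{-3}e^{-c/x}dx$. This is not integrable on the negative half-line. An atom at $0$ is excluded by the equation, because $c\neq0$. Thus $X_1>0$, and $\mathbb P(X_1<t)$ vanishes faster than any power of $t$ as $t\downarrow0$.

Given $\bar y$, the sum in (3.5) for $k=1$ is arbitrarily small with positive probability. Therefore $\gamma\ge0$. On the event $\gamma=0$ infinitely many $\bar y_j$ are positive, since otherwise $\mathbb P(X_1<t)$ would be at least a power of $t$. It follows that $X_k>0$ almost surely for every $k$.

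In the variable $U=X_k^{-1}$ the vector field $-XDX$ becomes the constant field $D$. Equation (3.4) then says that the law of $U$, divided by $\det U\,e^{-c\operatorname{tr}U}$, has zero gradient on the connected set $U>0$. Hence $X_k$ has the law of $cU_k^{-1}$.

• *The spectrum.* Let $k\to\infty$ in (3.5). By the law of large numbers, the non-zero eigenvalues of $k^{-1}\sum_{j\le K}\bar y_j\xi_j\xi_j^T$ tend to $\bar y_1,\dots,\bar y_K$. The remaining terms of the sum form a positive matrix whose conditional mean trace, after division by $k$, is $\sum_{j>K}\bar y_j$. So the $j$-th eigenvalue of $X_k/k$ tends in probability to $\bar y_j$. This shows that $(\bar y_j)$ has the law of $(c\eta_j)$.

Finally, $0\le\gamma\le\lambda_{\min}(X_k)\le k/\operatorname{tr}X_k^{-1}$. The last quantity tends to zero in probability, because $\operatorname{tr}U_k$ is a Gamma variable of shape $k(k+3)/2$. So $\gamma=0$, and all subsequences have the same limit. ∎

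The Hessian of $H$ is $\sqrt{p(p-1)/2N}\,A$, and $e_p/2d_p=c^{-1}\sqrt{p(p-1)/2}$. Part (a) of the Theorem follows.

## 4. The cubic landscape.

We parametrize the hemisphere around the minimum by $(\sigma+x)/\sqrt{1+|x|^2}$. In the eigenbasis of $A$ we set
$$
x=z/\sqrt n,\qquad z_j=\sqrt{y_j}\,u_j.
$$
Let $V_n(u)$ be $n^{3/2}$ times the increment of $f$ from the minimum to this point. Then
$$
N\big(H(s')-H(s)\big)=(1+o(1))\sqrt{\tfrac{p(p-1)}2}\;V_n(u),\qquad q=\big(1+|z|^2/n\big)^{-1/2}. \tag{4.1}
$$
Homogeneity and (2.5) give the exact formula $V_n=(1+|z|^2/n)^{-p/2}F_n$, where
$$
F_n(u)=\tfrac12|u|^2+f_3(z)+\frac{m\,n^{3/2}}p\,\omega\Big(\frac{|z|^2}n\Big)+\sum_{k\ge4}n^{(3-k)/2}f_k(z) \tag{4.2}
$$
and
$$
\omega(t)=(1+t)^{p/2}-1-\frac{pt}2=\frac{p(p-2)}8t^2+O(t^3).
$$

By Skorokhod's theorem we may assume that $m/\sqrt n\to2$ and that the limits of Proposition 3 hold almost surely, with $\bar y_j=c\eta_j$. The form $f_3$ is isotropic and independent of $(A,m)$. We may therefore use the same array $g_{ijk}$ for its coefficients in the eigenbasis for all $n$. Define on $\ell^2$
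$$
T=a\,c^{3/2}\,\mathcal T,\qquad V(u)=\tfrac12|u|^2+T(u).
$$
We write $P_n\approx Q_n$ when the $C^2$ norm of $P_n-Q_n$ on each fixed ball tends to zero in probability.

**Proposition 4.** *There are diffeomorphisms $\Psi_n$ of $\mathbb R^n$ fixing $0$ such that*
$$
\widehat V_n(u):=V_n\big(\Psi_n(u_1,\dots,u_n)\big)+\tfrac12\sum_{j>n}u_j^2\ \approx\ V(u)\qquad\text{on }\ell^2. \tag{4.3}
$$
*The suprema of $|\Psi_n|$ and $|\Psi_n^{-1}|$ on each ball are tight. The value of $|z|^2$ at $\Psi_n(u_1,\dots,u_n)$ tends in probability to $c\,\mathcal D(u)$, uniformly on balls.*

*Proof.* All expectations in this proof are conditional on $(A,m)$. As a form in $u$, $f_k(z)$ has coefficients whose squares have total mean at most $CS^k$. Also $|z|^2\le S|u|^2$. So (4.2) gives
$$
V_n\approx\tfrac12|u|^2+f_3(z)+\frac{p-2}4|z|^4. \tag{4.4}
$$

Choose $K=K_n\to\infty$ so slowly that $\sum_{j\le K}|y_j-\bar y_j|\to0$ in probability. By Proposition 3,
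$$
\sum_{j>K}y_j\to1. \tag{4.5}
$$
Write $u=(v,w)$, where $v$ contains the first $K$ coordinates, the soft ones, and $w$ contains the stiff ones. Let $z_v$ be the value of $z$ at $(v,0)$. By (3.2), $|z|^4\approx|z_v|^4$. We now sort the terms of $f_3(z)$ by their number of stiff indices.

• *No stiff index.* These terms give $f_3(z_v)$. The vector $(\sqrt{y_j}\,\mathbf 1_{j\le K})_j$ converges to $(\sqrt{\bar y_j})_j$ in $\ell^2$. Hence the coefficients of $f_3(z_v)$ converge in Hilbert-Schmidt norm to those of $T$, and $f_3(z_v)\approx T(u)$.

• *Two or three stiff indices.* We use Chevet's inequality [17]: for a standard Gaussian matrix $g$,
$$
\mathbb E\|M_1gM_2\|\le\|M_1\|_{HS}\|M_2\|+\|M_1\|\,\|M_2\|_{HS}.
$$
Consider a block of coefficients $g_{ijk}\sqrt{y_iy_jy_k}$ in which, say, $j$ and $k$ are stiff. View it as a matrix with row index $(i,j)$ and column index $k$. By (3.2), its mean operator norm is at most $2S^{3/2}/\sqrt K$. These terms are therefore $\approx0$.

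• *One stiff index.* These terms give $w\cdot L(v)$, where
$$
L_j(v)=\sqrt{y_j}\,Q_j(v),\qquad Q_j(v)=(\partial_jf_3)(z_v),\qquad j>K.
$$
The quadratic forms $Q_j$ are independent and identically distributed. They satisfy
$$
\mathbb E\,Q_j(v)^2=3a^2|z_v|^4,\qquad \mathbb E\|Q_j\|_{HS}^4\le CS^4.
$$
In particular $\|L\|_{HS}$ is tight. The quartic form $|L|^2=\sum_{j>K}y_jQ_j^2$ differs from its mean by a form whose mean square Hilbert-Schmidt norm is at most $CS^4\sum_{j>K}y_j^2\le CS^6/K$. Using (4.5) and $3a^2=(p-2)/2$, we obtain
$$
\tfrac12|L(v)|^2\approx\frac{p-2}4|z_v|^4. \tag{4.6}
$$

The right side of (4.6) is exactly the quartic term of (4.4). That term therefore completes a square:
$$
V_n(v,w)\approx\tfrac12|v|^2+f_3(z_v)+\tfrac12|w+L(v)|^2.
$$
We take $\Psi_n(v,w)=(v,w-L(v))$. This map and its inverse have tight $C^2$ norms on balls, so (4.3) follows. The last assertion follows from (3.2) and the choice of $K$. ∎

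## 5. The neighbours of a threshold state.

We begin with the stationary points of the limit.

**Lemma 5.** *Almost surely the following hold.*

*(i) Every stationary point $u\neq0$ of $V$ has $V(u)=|u|^2/6$ and index at least one.*

*(ii) There is a stationary point $u_*$ with $|u_*|=t_*:=1/(3\|T\|)$.*

*(iii) All stationary points are non-degenerate, and each ball contains finitely many.*

*Proof.* (i) At a stationary point $\nabla T(u)=-u$. Euler's identity gives $T(u)=-|u|^2/3$ and $\nabla^2V(u)\,u=-u$.

(ii) Since $T$ is Hilbert-Schmidt, it is weakly continuous on balls. It therefore attains the value $-\|T\|$ at some unit vector $e$. There $\nabla T(e)=-3\|T\|e$, so $u_*=t_*e$ is stationary.

(iii) The Hessian of $V$ is the identity plus a compact operator, and at $0$ it is the identity. Fix $J$ and condition on everything except $\theta=(g_{ijk})_{i,j,k\le J}$. Let $\mathcal O_J$ be the open set of pairs $(u,\theta)$ at which the derivative of $\nabla V$ with respect to $(u,\theta)$ is onto. In $\mathcal O_J$ the zeros of $\nabla V$ form a smooth manifold of dimension $J^3$. Apply Sard's theorem to its projection on $\theta$. It shows that, for almost every $\theta$, all these zeros have an invertible Hessian.

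At any $u\ne0$ the gradients of the cubic monomials span a dense subspace of $\ell^2$. The range of the Hessian is closed and has finite codimension. So every non-zero stationary point lies in some $\mathcal O_J$, and is non-degenerate.

Finally, $\nabla T$ is a compact map. Hence a bounded sequence along which $\nabla V\to0$ has a convergent subsequence. Together with non-degeneracy this gives finiteness. ∎

Proposition 4 controls bounded sets of $u$, whereas the overlap controls only $z$. The next lemma connects the two.

**Lemma 6.** *Fix $R$. The supremum of $|u|$ over the stationary points of $V_n$ with $|z|\le R$ is tight. The stationary points of $V$ with $c\,\mathcal D(u)\le R^2$ form a bounded set.*

*Proof.* A Gaussian form of fixed degree on $\mathbb R^d$ has injective norm $O(\sqrt d)$ in mean, with Gaussian tails, by the usual net argument [17]. By Borel-Cantelli there is a finite random $M$ such that, for every $d$, the trilinear form of $f_3$ has norm at most $M\sqrt d$ on the first $d$ coordinates.

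Let $u^{(i)}$ be the block of coordinates $2^i\le j<2^{i+1}$. Adding the blocks one at a time gives
$$
|f_3(z)|\le3M|z|^2\sum_{i\ge0}2^{(i+1)/2}\sqrt{y_{2^i}}\;|u^{(i)}|\le6M\sqrt S\,|z|^2|u|. \tag{5.1}
$$
The last step uses Cauchy-Schwarz and $\sum_i2^iy_{2^i}\le2S$.

On $|z|\le R$, the last two terms of (4.2) and their radial derivatives have tight suprema, because $\sup_{|z|\le1}|f_k|$ is of order $\sqrt n$. At a stationary point of $V_n$,
$$
u\cdot\nabla F_n=\frac{p|z|^2}{n+|z|^2}\,F_n.
$$
For large $n$ this implies $|u|^2\le C|f_3(z)|+M_n$, with $M_n$ tight. Inserting (5.1) bounds $|u|$.

For $V$ we use $|u|^2=-3T(u)$, together with (5.1) with $\bar y$ in place of $y$. ∎

*Proof of part (b).* Passing to subsequences, we may assume that the convergence in Proposition 4 holds almost surely on every ball. Take a ball with no stationary point of $V$ on its boundary.

By Lemma 5 and the inverse function theorem, for large $n$ there is exactly one stationary point of $\widehat V_n$ near each stationary point of $V$ in this ball. It converges to that point and has the same index. By the compactness property in the proof of Lemma 5, $\widehat V_n$ has no other stationary points in the ball.

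The stationary points of $\widehat V_n$ correspond through $\Psi_n$ to those of $V_n$, with the same values and indices. By Lemma 6, a large enough ball contains all the points that contribute to (2.3), with probability as close to one as we wish.

By (4.1) and Proposition 4, the two rescaled coordinates of such a point converge to $\frac c2\mathcal D(u)$ and $\sqrt{p(p-1)/2}\,V(u)$. Now put
$$
\lambda^2=a^2c^3=\frac{(p-2)^4}{6p^3},\qquad\text{so that}\qquad V(u/\lambda)=\lambda^{-2}\mathcal V(u).
$$
Since $c/2\lambda^2=d_p$ and $\sqrt{p(p-1)/2}/\lambda^2=e_p$, this gives (2.3). The remaining assertions of (b) follow from Lemmas 5 and 6. ∎

*Proof of part (c).* Let $b_*=V(u_*)=1/(54\|T\|^2)$.

For the lower bound, fix $t<t_*$. On $|u|\le t$ we have $u\cdot\nabla V\ge(1-t/t_*)|u|^2$. The difference $\widehat V_n-V$ has zero gradient at the origin and a uniformly small Hessian. So, for large $n$, $\widehat V_n$ has no non-zero stationary point in this ball. A path to another minimum must therefore cross $|u|=t$, where
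$$
\widehat V_n\ge\tfrac12t^2-\|T\|t^3-o(1).
$$
As $t\uparrow t_*$ this bound tends to $b_*$.

For the upper bound, follow the segment from $0$ to $2u_*$. On it the maximum of $V$ is $b_*$, and $V(2u_*)=-4b_*<0$. Project the segment on $\mathbb R^n$, which does not increase $\widehat V_n$, and apply $\Psi_n$. We obtain a path along which $V_n\le b_*+o(1)$, ending at a point with $H<H(s)$. The component of the open set $\{H<H(s)\}$ containing this point is path connected and contains a local minimum. The path can be continued to that minimum inside the component.

So the barrier of $V_n$ tends to $b_*$, whether or not the final minimum is required to be lower. Since $\|T\|=\lambda\|\mathcal T\|$, equation (4.1) gives (2.4). ∎

All these limits were obtained on one probability space, so they hold jointly. Proposition 1 transfers them to the quenched law, and the Theorem is proved.

## 6. Conclusions and open questions.

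The vanishing of the constrained complexity at the threshold, found in [1], has a precise finite-size form. The gap closes at $1-q\sim1/N$. On that scale the constrained count stays random, and its law is the same for all $p$ up to two scale factors.

Almost all minima of a typical sample are extremely shallow. An energy of order $1/N$ is enough to leave one of them and descend to a lower one. This is far below the scale $N^{1/3}$ of [9].

The result also qualifies the picture of coalescing states. The objects that first approach a threshold minimum are saddles. A cubic function has at most one strict local minimum, so other minima appear only on a larger scale.

Three questions remain open. We show that the nearest other minimum has $1-q\gg1/N$, but we do not find its distance. The barrier $B$ measures the first exit, and the barrier for reaching a macroscopically distant state may be much larger. Finally, minima selected at a prescribed energy in a shrinking window around $E_{th}$ can be atypical, and the Theorem does not describe them.

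## Appendix A: The comparison between quenched and annealed sampling.

We prove Proposition 1, using Lemma 2 and Section 3 only. The law $\mathbb P^\circ$ has density $|\mathcal M|/\mathbb E|\mathcal M|$ with respect to the quenched law. We must show that this ratio tends to $1$ in $L^1$.

Let $\epsilon_n\ge n^{-1/4}$ tend to zero slowly, and let $\mathcal M'$ be the set of minima with $|m/\sqrt n-2|\le\epsilon_n/2$. By Lemma 2, $\mathbb E|\mathcal M'|\sim\mathbb E|\mathcal M|$. It therefore suffices to prove
$$
\mathbb E|\mathcal M'|^2\le(1+o(1))\,(\mathbb E|\mathcal M|)^2. \tag{A.1}
$$
We split the pairs of minima according to their overlap $r$, as in [3]. The new difficulty is that their Hessians are not gapped.

By [2], $N^{-1}\log\mathbb E|\mathcal M|\to\Sigma(E_{th})>0$, where $\Sigma$ is the annealed complexity of stationary points. So the pairs with $r=\pm1$ are negligible. We fix a small $r_0>0$.

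• *Overlaps with $r_0<|r|<1$.*

Put $\Pi=1+r^2+\dots+r^{2p-4}$ and $x=r^{p-2}$. Theorem 5 of [3] concerns the mean number of pairs of stationary points with overlap and energy densities in given open intervals. It bounds the exponential rate of this number by the supremum of
$$
\Sigma(E)+\Sigma(E')-\tfrac12\log\Pi+E^2+E'^2-(E,E')\,\Gamma_r^{-1}(E,E')^T .
$$
Here $\Gamma_r$ is the covariance of the two energies, each normalized to unit variance, after conditioning both gradients to vanish. Its eigenvectors are $(1,\pm1)$. The eigenvalue on $(1,1)$ is $1/(1-\vartheta)$, where
$$
\vartheta=\frac{x\,(\Pi-1)}{(1+x)\,(\Pi+(p-1)x)}.
$$
For energies within $\epsilon$ of $E_{th}$, the rate is thus at most
$$
2\Sigma(E_{th})+\sup_r\big[2E_{th}^2\max(\vartheta,0)-\tfrac12\log\Pi\big]+o_\epsilon(1).
$$

We claim that $2E_{th}^2\vartheta\le(\Pi-1)/(\Pi+1)$. We have $(p-1)|x|<\Pi<p-1$, so $\vartheta\le0$ when $x\le0$. For $x>0$ the claim is
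$$
(1+x)\big(\Pi+(p-1)x\big)-\frac{4(p-1)}p\,x\,(\Pi+1)\ge0 .
$$
The left side is affine in $\Pi$. At the two ends of the range of $\Pi$ it equals $2(p-1)(p-2)x(1-x)/p$ and $(p-1)(1-x)^2$, which proves the claim.

The function $\frac12\log\Pi-(\Pi-1)/(\Pi+1)$ is positive and increasing for $\Pi>1$, and here $\Pi\ge1+r_0^2$. These pairs are therefore exponentially negligible in (A.1).

• *A Gaussian inequality.*

Let $\gamma$ be a standard Gaussian measure, and let $P_\rho\Phi(x)=\int\Phi(\rho x+\sqrt{1-\rho^2}\,x')\,d\gamma(x')$. Inner products are taken in $L^2(\gamma)$.

**Lemma 7.** *Let $\Phi\in L^2(\gamma)$ be log-concave with $\int\Phi\,d\gamma=1$. Suppose that it is invariant under a group of orthogonal maps with no non-zero fixed vector. For $0<\rho\le\frac12$ put*
$$
\mathcal K(\rho)=\langle\Phi,P_\rho\Phi\rangle,\qquad \psi=\log P_\rho\Phi,\qquad \mathrm{Ent}=\int\Phi\log\Phi\,d\gamma .
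$$
*Then, with a universal constant $C$,*
$$
\log\mathcal K(\rho)\le C\rho^2\big(1+\psi(0)\big)+C\rho\sqrt{\psi(0)\,\mathrm{Ent}} .
$$

*Proof.* The measure $\nu=\Phi\gamma$ is more log-concave than $\gamma$. We use three standard facts about an $l$-Lipschitz function $F$ [18]:

- its variance under $\gamma$ is at most $l^2$;
- under either measure, $\log\int e^F\le\int F+l^2/2$;
- its means under the two measures differ by at most $l\sqrt{2\,\mathrm{Ent}}$.

Let $\Lambda=\rho^2/(1-\rho^2)\le\frac13$. The function $\psi$ is concave by Prékopa's theorem. The function $\psi+\Lambda|x|^2/2$ is convex, being the logarithm of a Laplace transform. By invariance, $\nabla\psi(0)=0$.

Thus $W=\psi(0)-\psi$ is non-negative and $\nabla^2W\le\Lambda$. This implies $|\nabla W|^2\le2\Lambda W$, so $\sqrt W$ is $\sqrt{\Lambda/2}$-Lipschitz. Put $w=\int\sqrt W\,d\gamma$ and $F=-2w(\sqrt W-w)$. Then $-W\le-w^2+F$, and $F$ is $w\sqrt{2\Lambda}$-Lipschitz with $\int F\,d\gamma=0$.

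We have $\int e^{-W}d\gamma=e^{-\psi(0)}$. Jensen's inequality and the first fact give $\psi(0)\le w^2+\Lambda/2$. The second fact gives $(1-\Lambda)w^2\le\psi(0)$. Finally,
$$
\log\mathcal K=\psi(0)+\log\int e^{-W}d\nu\le\frac\Lambda2+\log\int e^Fd\nu\le\frac\Lambda2+2w\sqrt{\Lambda\,\mathrm{Ent}}+\Lambda w^2. \qquad∎
$$

We apply the lemma in matrix size $d=n-1$. Write $\hat G+m=G_0+\mu$, where $\hat G$ is a GOE matrix of size $d$ and $G_0$ is its traceless part. Then $\mu\sim N(0,\kappa+2/d)$ is independent of $G_0$. Let $\gamma$ be the law of $G_0$, and set
$$
Z_d=\mathbb E\,\varphi(G_0+\mu),\qquad I=\{\mu:|\mu/\sqrt n-2|\le\epsilon_n\},\qquad
\Phi(G_0)=Z_I^{-1}\,\mathbb E_\mu\big[\varphi(G_0+\mu)\mathbf 1_I(\mu)\big],
$$
where $Z_I$ normalizes $\Phi$. This function is log-concave by Prékopa's theorem, and it is invariant under conjugation.

Let $\Omega(t)=\int\log(t+x)\,d\varrho(x)$, with $\varrho$ the semicircle law on $[-2,2]$. Restricting $m$ to values slightly above $2\sqrt n$ gives
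$$
\log Z_d\ge\tfrac d2\log n+n\Omega(2)-2n/\kappa-o(n). \tag{A.2}
$$
The event $|\mu-m|>\epsilon_n\sqrt n/2$ has probability at most $e^{-n^{3/2}/C}$. Also $\mathbb E\varphi^4\le(Cn)^{2d}$. By Hölder's inequality and (A.2), this event is negligible in every expectation below. In particular $Z_I\sim Z_d$, by Lemma 2.

To bound $\psi(0)$, put $\tau=\sqrt{1-\rho^2}$ and use $\varphi(\tau G_0+\mu)=\tau^d\varphi(G_0+\mu/\tau)$. On $I/\tau$, the density of $\mu/\tau$ is at most $e^{Cn\rho^2}$ times that of $\mu$. Hence $\psi(0)\le Cn\rho^2+o(1)$.

To bound the entropy, fix $\delta>0$ and let $\ell(x)=\log\max(x+2+\delta,\delta)$. For $\mu\in I$ and large $n$,
$$
\log\varphi(G_0+\mu)\le\tfrac d2\log n+\operatorname{tr}\ell(G_0/\sqrt n).
$$
Moreover $\log\mathbb P(\mu\in I)\le-2n/\kappa+o(n)$. With (A.2) this gives
$$
\log\Phi\le\operatorname{tr}\ell(G_0/\sqrt n)-n\Omega(2)+o(n).
$$
The trace is a $C/\delta$-Lipschitz function, and its $\gamma$-mean is $n\Omega(2+\delta)+o(n)$. Integrating against $\nu$ yields
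$$
\mathrm{Ent}\le n\big(\Omega(2+\delta)-\Omega(2)\big)+o(n)+C\sqrt{\mathrm{Ent}}/\delta .
$$
Since $\delta$ is arbitrary, $\mathrm{Ent}=o(n)$. Lemma 7 now gives, uniformly in $0<\rho\le\frac12$,
$$
\log\mathcal K(\rho)\le\big(C\rho^2+o(1)\big)(1+n\rho^2). \tag{A.3}
$$

We need one consequence, which is in the spirit of the convexity argument of [3]. Let $0\le\Phi_1,\Phi_2\le2\Phi$ and $|\rho|\le\rho_1\le\frac12$. Expanding in Hermite polynomials and using Cauchy-Schwarz gives
$$
\Big|\langle\Phi_1,P_\rho\Phi_2\rangle-\int\Phi_1d\gamma\int\Phi_2d\gamma\Big|
\le\frac{|\rho|}{\rho_1}\prod_{i=1,2}\langle\Phi_i,P_{\rho_1}\Phi_i\rangle^{1/2}
\le\frac{4|\rho|}{\rho_1}\,\mathcal K(\rho_1). \tag{A.4}
$$
The same expansion shows that $\mathcal K(\rho)\le\mathcal K(|\rho|)$.

• *Overlaps with $|r|\le r_0$.*

At the two points, choose tangent frames whose first vectors lie in the plane of the points and whose other $d$ vectors are common. Primes refer to the second point. Write
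$$
A=\begin{pmatrix}m+G_{11}&b^T\\ b&\hat A\end{pmatrix},\qquad \hat A=\hat G+m,\qquad
\varphi(A)=\varphi(\hat A)\,\big(m+G_{11}-b\cdot\hat A^{-1}b\big)_+ .
$$
We use the following facts, obtained by differentiating the covariance of $f$. The density of $(h,h')$ at zero is the product of its two marginals times $e^{O(nr^4+r^2)}$. Given $h=h'=0$, the three groups below are centred Gaussian and independent. They come from the parts of $f$ of degree $2$, $1$ and $0$ in the common directions.

1. The matrices $\hat G,\hat G'$ are GOE matrices with correlation $\rho=r^{p-2}$.
2. Each of the vectors $b,b'$ has covariance $1-O(r^2)$ times the identity. We assume nothing about their mutual correlation.
3. The pair $(m,m')$ has covariance matrix $\kappa+O(|r|^3)$. Given this pair, $G_{11}$ and $G'_{11}$ have variance at most $2$ and mean $O(|r|)(|m|+|m'|)$.

Let $Z^{(2)}(r)$ be the conditional mean of $\varphi(A)\varphi(A')$, restricted to $m,m'$ in the window that defines $\mathcal M'$. The overlap of two uniform points has density proportional to $(1-r^2)^{(n-2)/2}$. By the Kac-Rice formula and dominated convergence, (A.1) follows once we prove
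$$
\frac{Z^{(2)}(r)}{Z_n^2}\le Ce^{nr^2/8}\quad(|r|\le r_0),\qquad
\limsup_{n\to\infty}\frac{Z^{(2)}(t/\sqrt n)}{Z_n^2}\le1\quad(t\in\mathbb R). \tag{A.5}
$$

Put $\chi=(2-b\cdot\hat A^{-1}b/\sqrt n)_+$, which lies in $[0,2]$. Take $\hat A$ with the law (2.6) in size $d$, and $b$ an independent standard Gaussian vector. By Section 3, $\chi$ converges in law to $(1-X_1)_+$, whose mean $\zeta$ is positive. Fatou's lemma then gives
$$
Z_n\ge(\zeta-o(1))\sqrt n\,Z_d. \tag{A.6}
$$
Define $\Phi_b$ like $\Phi$, with the extra factor $\chi$ inside $\mathbb E_\mu$. Then $0\le\Phi_b\le2\Phi$. By rotation invariance, $\int\Phi_b\,d\gamma$ depends only on $|b|$, and it tends to $\zeta$ when $|b|^2/n\to1$.

We now bound $Z^{(2)}$ in three steps. First we integrate over $G_{11}$ and $G_{11}'$. By fact 3, this bounds the product of the two Schur complement factors by $n(\chi\chi'+\delta_n)$, where $\delta_n=C(|r|+\epsilon_n)$.

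Next we replace the window on $m,m'$ by the condition $\mu,\mu'\in I$. The error is the negligible event described after (A.2).

Finally, $(\mu,\mu')$ is independent of $G_0,G_0',b,b'$ and has covariance matrix $\kappa+2/d+O(|r|^3+|r|/n)$. On $I\times I$ its density is therefore at most $e^{C(n|r|^3+|r|)}$ times that of two independent $N(0,\kappa+2/d)$ variables. Altogether,
$$
\frac{Z^{(2)}(r)}{nZ_I^2}\le e^{C(n|r|^3+|r|)}\Big(\mathbb E_{b,b'}\langle\Phi_b,P_\rho\Phi_{b'}\rangle+\delta_n\mathcal K(|\rho|)\Big)+o(1). \tag{A.7}
$$

The bracket is at most $C\mathcal K(|\rho|)$, and $|\rho|\le|r|$. For $r_0$ small and $n$ large, (A.3) and (A.6) give the first bound in (A.5).

For $r=t/\sqrt n$, apply (A.4) with $\rho_1=t_1/\sqrt n$ and $t_1>|t|$. By (A.3), $\mathcal K(\rho_1)\to1$. The right side of (A.7) then has upper limit at most $\zeta^2+4|t|/t_1$. Letting $t_1\to\infty$ and using (A.6) gives the second bound in (A.5). This proves Proposition 1. ∎
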